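\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Symmetric degeneracy loci via Serre vanishing]
{Nonemptiness of symmetric degeneracy loci\\ via Serre vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification 14N05, 14F17}

\begin{abstract}
Graham proved that if a rank $N$ vector bundle $V$ on a complex
projective scheme $X$ carries an $L$-valued quadratic form of constant
rank $r>0$, and $S^2V^*\otimes L$ is ample, then $\dim X\le N-r$.
We give a short algebraic proof of the full theorem, using Serre
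vanishing and a Koszul complex. It involves no algebraic topology and
makes no distinction between even and odd rank. For subschemes of
symmetric matrices we give a second proof, which is a dimension count.
\end{abstract}

\maketitle

\section{Introduction}
This paper gives a short proof of Graham's nonemptiness theorem for
symmetric degeneracy loci \cite{Gra}. The most concrete case of that
theorem concerns matrices. Write $S_r(N)$ for the projective variety of
nonzero complex symmetric $N\times N$ matrices of rank $\le r$, taken up
to scalars, where $1\le r\le N$. The subvariety $S_{r-1}(N)$ has
codimension $N-r+1$, so a general linear section of $S_r(N)$ of
dimension $N-r$ avoids it. Nothing larger does.

\begin{Thm}[Graham]\label{t.matrices}
Every closed subscheme of $S_r(N)$ disjoint from $S_{r-1}(N)$ has
dimension at most $N-r$.
\end{Thm}

The general statement is about a vector bundle $V$ and a line bundle $L$
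on a scheme $X$, together with an $L$-valued quadratic form on $V$, that
is, a section $q$ of $S^2V^*\otimes L$. Write $X_s$ for the closed set
of points at which $q$ has rank $\le s$.

\begin{Thm}[Graham]\label{t.main}
Let $X$ be a complex projective scheme of dimension $d$, let $V$ have
rank $N$, and suppose that $S^2V^*\otimes L$ is ample. If $q$ has the
same rank $r>0$ at every point of $X$, then $d\le N-r$. In other words,
if $X=X_r$ and $d>N-r$, then $X_{r-1}\ne\emptyset$.
\end{Thm}

One recovers Theorem \ref{t.matrices} by taking $V$ trivial,
$L=\OO(1)$, and $q$ the tautological form.

Ilic and Landsberg \cite{IL} proved Theorem \ref{t.main} for even $r$
and smooth, simply connected $X$, as an analogue of a theorem of
Lazarsfeld \cite{Laz} on arbitrary bundle maps. The general case is the
main theorem of \cite{Gra}, and we know of no other proof of it in the
literature. Both papers rely on the bound for the homotopy dimension of
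an affine variety and on the topology of quadric bundles. To reach odd
rank and singular $X$, Graham constructs maximal isotropic subbundles on
a finite cover, finds $2$-torsion in the cokernel of a Gysin map, and
proves a comparison theorem for Gysin maps on singular spaces. The
shorter variants in \cite[Section 4]{Gra} apply to even rank only.

Our proof needs none of these tools. Let $W$ be the quotient of $V$ by
the radical of $q$. The bundle $S^{2m}W^*\otimes L^m$ maps onto $\OO_X$,
by the $m$th power of the form inverse to $q$. After a twist which does
not depend on $m$, it therefore has cohomology in degree $d$. But it
also has a Koszul resolution of length $N-r$, whose terms are acyclic
for large $m$ by Serre vanishing. Hence $d\le N-r$.

From the earlier proofs we keep the bundle $W$ and the ample line bundle
on $P(V)$ of \cite[Claim 1.3]{IL}. The lemmas we use are standard; the
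contribution of this paper is to combine them with the powers of the
inverse form. Resolutions and vanishing theorems have been applied to
the connectedness of degeneracy loci by Laytimi \cite{Lay}, Manivel
\cite{Man} and Chaput \cite{Cha}. In that approach one resolves the
ideal of a locus of the expected dimension in a smooth variety, and
needs vanishing theorems of Kodaira type. Here the exponent $m$ is at
our disposal, which is why Serre's theorem is enough. The idea that
symmetric powers of a subbundle of small corank inherit vanishing from
the ambient bundle is familiar from the study of symmetric
differentials; compare Schneider \cite{Sch}.

As observed in \cite{IL} and \cite{Gra}, Theorem \ref{t.main} implies
the usual existence statement \cite[Ex.~12.1.6]{Ful}, which thus also
acquires an elementary proof.

\begin{Cor}\label{c.existence}
Let $X$, $V$ and $L$ be as in Theorem \ref{t.main}, let $q$ be any
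section of $S^2V^*\otimes L$, and let $0\le s\le N$. Then
$X_s\ne\emptyset$ whenever $d\ge\binom{N-s+1}{2}$.
\end{Cor}

The paper is arranged as follows. Section \ref{s.vb} proves three lemmas
on vector bundles. Section \ref{s.main} deduces Theorem \ref{t.main} and
Corollary \ref{c.existence}. Section \ref{s.matrices}, which is
independent of the rest, proves Theorem \ref{t.matrices} again with no
cohomology at all.

\medskip

{\em Conventions and notation.} We work over $\CC$. Points are closed
points, and cohomology is that of coherent sheaves in the Zariski
topology. We write $\pi:P(V)\to X$ for the bundle of lines in $V$. A
vector bundle $E$ is ample if the line bundle $\OO_{P(E^*)}(1)$ is
ample. A sheaf is acyclic if its cohomology vanishes in all positive
degrees. Since the characteristic is zero, we identify $(S^nV)^*$ with
$S^nV^*$.

\section{Vector bundles and their symmetric powers}\label{s.vb}
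This section supplies the three lemmas used in the proof of
Theorem \ref{t.main}. None of them involves the form $q$.

\subsection{Basic facts}
Let $X$ be a projective scheme of dimension $d$. Besides the cohomology
of line bundles on projective space, we use the following textbook
results.

\begin{enumerate}
\item[(a)] A coherent sheaf has no cohomology in degrees above the
dimension of its support. In particular, the functor $H^d(X,-)$ is right
exact \cite[III.2.7]{Har}.

\item[(b)] (Serre vanishing.) If $A$ is an ample line bundle on a
projective scheme and $\mathcal F$ is coherent, then
$\mathcal F\otimes A^m$ is acyclic for all large $m$
\cite[III.5.3]{Har}.

\item[(c)] If $V\ne0$ and $B$ are vector bundles on $X$ and $n\ge0$,
then
\[
H^i(P(V),\OO(n)\otimes\pi^*B)\cong H^i(X,S^nV^*\otimes B)
\]
for all $i$ \cite[III, Ex.~8.1, 8.3, 8.4]{Har}.
\end{enumerate}

\begin{Lemma}\label{l.top}
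There is a line bundle $M$ on $X$ with $H^d(X,M)\ne0$.
\end{Lemma}

\begin{proof}
A general linear projection gives a finite surjection $f:X\to\PP^d$.
The coherent sheaf $f_*\OO_X$ has positive generic rank, so its dual is
nonzero, and there is a nonzero map $f_*\OO_X\to\OO(a)$ for some $a$.
Put $M=f^*\OO(-a-d-1)$. Twisting gives a nonzero map
$f_*M\to\OO(-d-1)$, whose cokernel has support of dimension less than
$d$. By (a), the group $H^d(X,M)=H^d(\PP^d,f_*M)$ maps onto
$H^d(\PP^d,\OO(-d-1))\cong\CC$.
\end{proof}

\subsection{Symmetric powers}
The next lemma is the only place where the ampleness hypothesis is used.

\begin{Lemma}\label{l.serre}
Suppose that $S^2V^*\otimes L$ is ample. Fix an integer $j$ and a vector
bundle $B$ on $X$. Then $S^{2m-j}V^*\otimes L^m\otimes B$ is acyclic for
all large $m$.
\end{Lemma}

\begin{proof}
The line bundle $A=\OO(2)\otimes\pi^*L$ is the pullback of $\OO(1)$
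under the Veronese embedding
$P(V)\hookrightarrow P(S^2V\otimes L^{-1})$, so it is ample. For
$2m\ge j$, (c) gives
\[
H^i(X,S^{2m-j}V^*\otimes L^m\otimes B)\cong
H^i(P(V),\OO(-j)\otimes\pi^*B\otimes A^m).
\]
Now apply (b).
\end{proof}

The last lemma is the exactness of a Koszul complex. It can be read as
the Poincar\'e lemma for polynomials on $V$, differentiated in the
directions of a subbundle $K$.

\begin{Lemma}\label{l.koszul}
Let $0\to K\to V\to W\to0$ be an exact sequence of vector bundles on
$X$, with $K$ of rank $k$. For each $n\ge k$ there is an exact sequence
\[
0\to S^nW^*\to S^nV^*\xrightarrow{\delta}S^{n-1}V^*\otimes K^*
\xrightarrow{\delta}\cdots\xrightarrow{\delta}
S^{n-k}V^*\otimes\Lambda^kK^*\to0.
\]
\end{Lemma}

\begin{proof}
Define the $\OO_X$-linear map $\delta$ by
\[
\delta(\xi_1\cdots\xi_p\otimes\omega)=
\sum_{i=1}^p\xi_1\cdots\widehat{\xi_i}\cdots\xi_p\otimes
(\xi_i|_K\wedge\omega).
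\]
Exactness is a local question. Extend a local frame $x_1,\dots,x_r$ of
$W^*$ by $y_1,\dots,y_k$ to a frame of $V^*$, so that the
$\eta_i=y_i|_K$ form a frame of $K^*$. On $\Lambda^\bullet K^*$, let
$\epsilon_i$ be left multiplication by $\eta_i$, and let $\iota_i$ be
contraction with the $i$th vector of the dual frame. Write
$\partial_i=\partial/\partial y_i$. Then
$\delta=\sum\partial_i\epsilon_i$, so $\delta^2=0$. For
$h=\sum y_i\iota_i$ we have
\[
\delta h+h\delta=\sum y_i\partial_i+\sum\epsilon_i\iota_i .
\]
This operator multiplies the monomial $x^\alpha y^\beta\otimes\eta_J$ by
its weight $|\beta|+|J|$. Both $\delta$ and $h$ preserve weight, so the
complex $S^{n-\bullet}V^*\otimes\Lambda^\bullet K^*$ is the direct sum
of its weight components, and those of positive weight are exact. The
component of weight zero is $S^nW^*\subset S^nV^*$.
\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{s.main}
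Passing to $X_{\mathrm{red}}$ preserves the dimension and the
hypotheses, so we assume that $X$ is reduced. The map
$V\to V^*\otimes L$ given by $q$ has constant rank $r$, so its kernel
$K$ is a subbundle of rank $k=N-r$. On $W=V/K$ the form induces a
symmetric isomorphism $W\to W^*\otimes L$. The inverse of this
isomorphism is a section
\[
q^{\vee}\in H^0(X,S^2W\otimes L^{-1}),
\]
which vanishes nowhere because $r>0$. By Lemma \ref{l.top} we can fix a
line bundle $M$ with $H^d(X,M)\ne0$. For $m\ge1$ put
\[
F_m=S^{2m}W^*\otimes L^m\otimes M .
\]

The symmetric algebra of a vector space is a domain, so the section
$(q^\vee)^m$ of $S^{2m}W\otimes L^{-m}$ also vanishes nowhere. Pairing
with it is thus a surjection $F_m\to M$. Since $H^d(X,-)$ is right
exact,
\begin{equation}\label{e.nonzero}
H^d(X,F_m)\ne0\qquad\text{for all }m\ge1.
\end{equation}

Next, take $n=2m\ge k$ in Lemma \ref{l.koszul} and tensor with
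$L^m\otimes M$. This gives a resolution
$0\to F_m\to G_m^0\to\cdots\to G_m^k\to0$ with
\[
G_m^j=S^{2m-j}V^*\otimes L^m\otimes(\Lambda^jK^*\otimes M).
\]
By Lemma \ref{l.serre}, all $k+1$ of these bundles are acyclic once $m$
is large. An acyclic resolution computes cohomology, so
\begin{equation}\label{e.zero}
H^i(X,F_m)=0\qquad\text{for }i>k\text{ and }m\gg0.
\end{equation}
Comparing \eqref{e.nonzero} with \eqref{e.zero} gives $d\le k=N-r$.
\qed

\begin{proof}[Proof of Corollary \ref{c.existence}]
Replace $X$ by a reduced irreducible component of dimension $d$. Suppose
that $X_s$ is empty, and let $r>s$ be the smallest rank of $q$ on $X$.
Near a point of $X_r$, choose frames in which the upper left $r\times r$
block of $q$ is invertible. There $X_r$ is the zero set of the Schur
complement of that block, a symmetric matrix of size $N-r$. Hence
$\dim X_r\ge d-\binom{N-r+1}{2}$. Theorem \ref{t.main}, applied to
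$X_r$, gives $\dim X_r\le N-r$. Therefore
\[
d\le\binom{N-r+1}{2}+N-r<\binom{N-r+2}{2}\le\binom{N-s+1}{2},
\]
contrary to the hypothesis.
\end{proof}

\begin{Rem}
The same argument proves Lazarsfeld's theorem \cite[Theorem 2.2]{Laz}:
if $E\to E'$ is a map of constant rank $r>0$ between bundles of ranks
$e$ and $e'$, and $E^*\otimes E'$ is ample, then $d\le e+e'-2r$. Take
$X$ reduced and let $W$ be the image of the map. The bundle
$S^mW^*\otimes S^mW$ maps onto $\OO_X$ by the natural pairing. Apply
Lemma \ref{l.koszul} to the surjections $E\to W$ and $(E')^*\to W^*$;
the tensor product of the two resolutions is a resolution of this bundle
of length $e+e'-2r$. For large $m$ its terms, twisted by $M$, are
acyclic. This follows as in Lemma \ref{l.serre}, with the Segre
embedding of $P(E)\times_XP((E')^*)$ in place of the Veronese embedding.
\end{Rem}

\section{Rank reduction and an alternative proof of Theorem
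\ref{t.matrices}}\label{s.matrices}
For matrices, cohomology can be replaced by Krull's theorem that $N$
equations having a common zero on an irreducible affine variety cut its
dimension down by at most $N$. The other ingredient is the step in
Lagrange's diagonalization which lowers the rank of a quadratic form by
subtracting a square. Related height bounds in local algebra appear in
\cite{EHU} and \cite{FU}; in particular, \cite[Proposition 5.1]{EHU}
treats symmetric matrices of corank one over a regular local ring.

Let $X\subset S_r(N)$ be closed and disjoint from $S_{r-1}(N)$. We may
take $X$ reduced and irreducible, of dimension $d$. Its affine cone $C$
has dimension $d+1$, and every nonzero matrix in $C$ has rank exactly
$r$. Consider the closed set
\[
Z=\{(A,\xi)\in C\times\CC^N : \rank(A-\xi\xi^t)<r\}.
\]

Fix $A\ne0$ in $C$. After a change of basis
$(A,\xi)\mapsto(gAg^t,g\xi)$, the matrix $A$ is the identity matrix
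$I_r$ bordered by zeros. If $u\in\CC^r$ satisfies $u^tu=1$, then
$(I_r-uu^t)u=0$, so $\xi=(u,0)$ lies in the fiber of $Z$ over $A$. Thus
every fiber of $Z$ over $C\smallsetminus\{0\}$ is nonempty of dimension
at least $r-1$. It follows that $Z$ has an irreducible component $Z'$
with
\[
\dim Z'\ge(d+1)+(r-1)=d+r.
\]

The connected group $\CC^*$ acts on $Z$ by
$\lambda\cdot(A,\xi)=(\lambda^2A,\lambda\xi)$, and so preserves $Z'$.
Since $Z'$ is closed, it contains $(0,0)$. This is its only point with
$\xi=0$, because $(A,0)\in Z$ means that $\rank A<r$, which forces
$A=0$. So the $N$ equations $\xi=0$ cut out a single point of $Z'$, and
Krull's theorem gives $\dim Z'\le N$. Hence $d\le N-r$. \qed

\begin{Rem}
The proof in this section works unchanged over any algebraically closed
field of characteristic different from $2$. The proof in
Section \ref{s.main} uses characteristic zero, both in
Lemma \ref{l.koszul} and in identifying $(S^{2m}W)^*$ with $S^{2m}W^*$.
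\end{Rem}

\begin{thebibliography}{EHU}

\bibitem[Cha]{Cha}
Pierre-Emmanuel Chaput, {\em Th\'eor\`emes d'annulation et lieux de
d\'eg\'en\'erescence en petit corang}, Doc. Math. \textbf{9} (2004);
arXiv:math/0502131.

\bibitem[EHU]{EHU}
David Eisenbud, Craig Huneke, and Bernd Ulrich, {\em Heights of ideals
of minors}, Amer. J. Math. \textbf{126} (2004), 417--438;
arXiv:math/0209184.

\bibitem[FU]{FU}
Hubert Flenner and Bernd Ulrich, {\em Codimension and connectedness of
degeneracy loci over local rings}, arXiv:math/0506095 (2005).

\bibitem[Ful]{Ful}
William Fulton, {\em Intersection theory}, Springer-Verlag, Berlin,
1984.

\bibitem[Gra]{Gra}
William Graham, {\em Nonemptiness of symmetric degeneracy loci},
arXiv:math/0305159 (2003).

\bibitem[Har]{Har}
Robin Hartshorne, {\em Algebraic geometry}, Graduate Texts in
Mathematics, vol.~52, Springer-Verlag, New York, 1977.

\bibitem[IL]{IL}
Bo Ilic and J.~M. Landsberg, {\em On symmetric degeneracy loci, spaces
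of symmetric matrices of constant rank and dual varieties}, Math. Ann.
\textbf{314} (1999), 159--174.

\bibitem[Lay]{Lay}
F.~Laytimi, {\em On degeneracy loci}, Internat. J. Math. \textbf{7}
(1996), 745--754.

\bibitem[Laz]{Laz}
Robert Lazarsfeld, {\em Some applications of the theory of positive
vector bundles}, Complete intersections (Acireale, 1983), Lecture Notes
in Math., vol.~1092, Springer, Berlin, 1984, pp.~29--61.

\bibitem[Man]{Man}
Laurent Manivel, {\em Vanishing theorems for ample vector bundles},
Invent. Math. \textbf{127} (1997), 401--416; arXiv:alg-geom/9603012.

\bibitem[Sch]{Sch}
Michael Schneider, {\em Symmetric differential forms as embedding
obstructions and vanishing theorems}, J. Algebraic Geom. \textbf{1}
(1992), 175--181.

\end{thebibliography}
\end{document}
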